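\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\def\vx{\bm{x}}\def\vy{\bm{y}}\def\vz{\bm{z}}\def\vu{\bm{u}}\def\vv{\bm{v}}\def\vw{\bm{w}}
\def\vp{\bm{p}}\def\vb{\bm{b}}\def\vg{\bm{g}}\def\vmu{\bm{\mu}}\def\vze{\bm{\zeta}}
\def\mA{\bm{A}}\def\mF{\bm{F}}\def\mH{\bm{H}}\def\mP{\bm{P}}\def\mW{\bm{W}}\def\mX{\bm{X}}\def\mY{\bm{Y}}\def\mS{\bm{\Sigma}}
\def\bS{\mathbb{S}}\def\bE{\mathbb{E}}\def\bP{\mathbb{P}}\def\bQ{\mathbb{Q}}
\def\PG{\mathcal{P}_G}\def\cC{\mathcal{C}}\def\tr{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\step}[1]{\smallskip\noindent\textbf{(#1)}}

\title{Solving Quadratic Systems with Generative Priors:\\ The Exact Tradeoff Between Measurements, Initialization and Projections}
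\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the recovery of a unit vector $\vx\in\mathbb{R}^n$ from $m$ noiseless measurements $y_i=\vx^\top\mA_i\vx$ with Gaussian matrices $\mA_i$, where $\vx$ lies in the range of an $L$-Lipschitz generative model on a $k$-dimensional ball of radius $r$. Statistically, $O(\kappa)$ measurements suffice, where $\kappa=k\log(Lr)$. For general models, known algorithms attain this rate only when given both an exact projection onto the range and an initial vector correlated with $\vx$. We prove that the second assumption cannot be removed, and we determine exactly what it is worth. Suppose that $\log n\ll\kappa\ll m$, the initial correlation is $c$, and $Q$ calls to the model or its projection are allowed. With $\lambda=\sqrt{2m/n}<1$, the boundary between accurate recovery and total failure is
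\[
\frac{mc^2}{1-\lambda^2}+\frac{\log Q}{(1-\lambda)^2}=\kappa .
\]
In particular, without an initial vector the threshold for subexponentially many calls is $m=n/2$, however small the latent dimension. The lower bound is unconditional and allows unlimited computation between calls. The threshold $n/2$ persists with denoiser oracles and for models of polynomial size. For phase retrieval we prove a nearly linear lower bound.
\end{abstract}

\section{Introduction}
Quadratic systems $\{y_i=\vx^\top\mA_i\vx\}_{i=1}^m$ describe problems such as unassigned distance geometry and, when the matrices have rank one, phase retrieval. If $m<n$, they can be solved only with a prior on $\vx$. For Gaussian $\mA_i$, Chen, Ng and Liu \cite{CNL} gave algorithms that use $O(k^2\log n)$ measurements under a $k$-sparse prior and only $O(k\log(Lrn))$ under a generative prior. The second guarantee rests on two assumptions:
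\begin{itemize}
\item \textbf{Projection.} One can compute the nearest point in the range of the model.
\item \textbf{Warm start.} One knows a vector that has constant correlation with $\vx$.
\end{itemize}
The first assumption concerns the model, and for linear measurements it is all that is needed \cite{SH}. The second concerns the unknown signal. If it could be dropped, generative priors would be free of the initialization bottleneck of sparse recovery. We show that it cannot, and that the bottleneck is much worse than for sparse signals.

\subsection{Problem Set-up}
Let $G:\mathbb{B}^k(r)\to\bS^{n-1}$ be $L$-Lipschitz, with range $K$, and let $\PG$ be a nearest-point map onto $K$. The signal is $\vx\in K$, the matrices $\mA_i$ have i.i.d.\ $\mathcal N(0,1)$ entries, and $y_i=\vx^\top\mA_i\vx$ exactly. An algorithm receives $(\mA_i,y_i)_{i\le m}$ and a unit vector $\vw_0$, independent of the matrices, with $\ip{\vw_0}{\vx}\ge c$. The case $c=0$ means no warm start, since one of $\pm\vw_0$ always qualifies. The algorithm accesses $G$ through adaptive \emph{calls}:
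\begin{itemize}
\item \textbf{Evaluation.} Given $\vp\in\mathbb{B}^k(r)$, receive $G(\vp)$ and any derivatives that exist at $\vp$.
\item \textbf{Projection.} Given $\vw\in\mathbb{R}^n$, receive $\PG(\vw)$ and a latent preimage of it.
\end{itemize}
It outputs a unit vector $\hat\vx$, whose error is $\min_\pm\|\hat\vx\pm\vx\|$. We put $\kappa=k\log(Lr)$, let $n\to\infty$, and assume unless stated otherwise that
\begin{equation}\label{regime}
\log n=O(\log(Lr)),\qquad \log n\ll\kappa\ll m\le n .
\end{equation}
The first condition is the usual scaling for neural networks \cite{Bora}. The target accuracy $\delta\in(0,1/2)$ satisfies $\log(1/\delta)=O(\log(Lr))$.

\subsection{Prior Art}
\subsubsection{\textbf{Random Networks}}
For expansive ReLU networks with Gaussian weights, phase retrieval is tractable with a number of measurements linear in $k$ \cite{HLV}; see also \cite{Aubin}. These results exploit the particular geometry of random networks.

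\subsubsection{\textbf{General Lipschitz Models}}
The projected methods of \cite{Hyder,GPCA,MPR,CNL} assume a warm start. Liu, Ghosh and Scarlett \cite{LGS} showed that the global optimum of a constrained spectral problem provides one from $O(k\log(Lrn))$ measurements, and left open how to compute it. Liu et al.\ \cite{GPCA} named initialization and exact projection as the two obstacles to closing the computational gap. The known lower bounds, of order $\kappa$, are statistical \cite{LS,KKP,GPCA}.

\subsubsection{\textbf{Other Lower Bounds}}
Without a prior, Mondelli and Montanari \cite{MM} located the weak recovery threshold of real phase retrieval at $n/2$, using a second moment argument that we adapt as one step. For sparse priors, reductions give $k^2$ barriers in the presence of noise, under planted clique conjectures \cite{BB,LBP}. Query bounds for PCA \cite{SER} count accesses to the data matrix, whereas our algorithms see all the data. Cryptographic hardness of posterior sampling with diffusion priors is proved in \cite{Gupta}.

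\subsection{Our Contribution}
\subsubsection{\textbf{The Exact Tradeoff}}
Put $\lambda=\sqrt{2m/n}$. For $\lambda<1$ and an integer $Q\ge1$, define
\[
\Phi_1=\frac{mc^2}{1-\lambda^2},\qquad \Phi_2=\frac{\log Q}{(1-\lambda)^2},\qquad \Phi=\Phi_1+\Phi_2 .
\]
Let $\lambda$ be bounded away from $1$. If $\Phi\ge(1+\epsilon)\kappa$, then $O(Q\log(1/\delta))$ projections recover any signal of any model to accuracy $\delta$ (Theorem \ref{upper}). If $\Phi\le(1-\epsilon)\kappa$, there are models on which every algorithm with $Q$ calls returns a vector nearly orthogonal to $\vx$ (Theorem \ref{lower}). Hence, for $c\to0$, the threshold for subexponentially many calls is
\[
m^\star=\Big(\frac{c^2}{\kappa}+\frac2n\Big)^{-1}.
\]
Thus the order $\kappa/c^2$ given by \cite[Thm.~2]{CNL} is optimal until it reaches order $n$. For $c=0$ the threshold is $n/2$, and below it the optimal number of calls is $\exp((1-\lambda)^2\kappa+o(\kappa))$. For example, if $k=\lceil\log^2n\rceil$ and $Lr=n$, then $O(\log^3n)$ measurements determine the signal, but an algorithm with polynomially many calls needs $(1/2-o(1))n$.

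The main step is Theorem \ref{posterior}, which controls the noiseless posterior in all directions simultaneously, down to correlations of order $\sqrt{\kappa/n}$.

\subsubsection{\textbf{Other Oracles and Phase Retrieval}}
The threshold $n/2$ survives access to the Bayes denoiser and holds for models of polynomial size. Assuming one-way permutations, it holds even when the description of the model is public (Theorem \ref{robust}). For phase retrieval we prove a lower bound of order $n/\log^2n$, and the bound $n/2$ when $\kappa\gg\sqrt{n\log n}$ (Theorem \ref{phase}).

Section \ref{sec:pre} collects preliminaries. Sections \ref{sec:up} and \ref{sec:low} prove the two sides of the tradeoff, Section \ref{sec:ext} gives the extensions, and Section \ref{sec:end} concludes. Two technical lemmas are proved in the appendix.

\section{Notations and Preliminaries}\label{sec:pre}
\subsection{Notations}
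Unmarked norms are Euclidean or operator norms, and $\widetilde\mA_i=(\mA_i+\mA_i^\top)/2$. We write $\bS$ for the unit sphere of $\vw_0^\perp$, $\pi$ for its uniform law, and $\mP_U$ for the orthogonal projector onto a subspace $U$. The number $\epsilon\in(0,1/2)$ is fixed. Constants may depend on $\epsilon$ and on those implicit in our assumptions. ``W.h.p.'' means with probability $1-o(1)$, and random $o(\cdot)$ terms are understood in probability. By passing to subsequences we may assume that $\lambda$ converges. We put
\[
\tau_0=\sqrt{2\kappa/n}.
\]
Standard facts on nets and on Gaussian and spherical concentration are taken from \cite{Ver}. In particular, $K$ has an $\eta$-net of size at most $(1+2Lr/\eta)^k$.

\subsection{Preliminaries}
Call a symmetric matrix \emph{standard Gaussian} if it is a standard Gaussian vector for the Frobenius inner product. The letters $\mW,\mW_i$ denote independent such matrices, and $\mW^\perp=\mW-(\vx^\top\mW\vx)\vx\vx^\top$.

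Each $\widetilde\mA_i$ is standard Gaussian and $\|\vx\vx^\top\|_F=1$, so $\vy\sim\mathcal N(0,\bm I_m)$ whatever $\vx$ is. Choose an orthogonal matrix $\bm O$ with first row $\vy^\top/\|\vy\|$, and set $\bm B_i=\sum_jO_{ij}\widetilde\mA_j$. Given $(\vx,\vy)$, these matrices have the joint law of
\begin{equation}\label{rotate}
\bm B_1=\|\vy\|\,\vx\vx^\top+\mW_1^\perp,\qquad \bm B_i=\mW_i^\perp\quad(2\le i\le m).
\end{equation}
The data therefore amount to one spiked matrix and $m-1$ exact homogeneous equations.

For a symmetric $\mY$, let $\mH$ be the compression of $\sqrt{2/n}\,\mY$ to $\vw_0^\perp$, and let $\vb=\mP_{\vw_0^\perp}\mY\vw_0$. Let $\varrho$ be the semicircle law on $[-2,2]$, and put $D(t)=1+\lambda^2-\lambda t$. For $\lambda<1$, the expansion of $1/D$ in the orthonormal polynomials of $\varrho$ has coefficients $\lambda^j$. Hence $\int D^{-1}d\varrho=1$ and $\int D^{-2}d\varrho=(1-\lambda^2)^{-1}$.

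\begin{lemma}[Spiked matrix]\label{spike}
Let $\vx=c\vw_0+s\vu$ with $\vu\in\bS$, $s=\sqrt{1-c^2}$ and $c\to0$. Let $\mY=\beta\vx\vx^\top+\mW$ with $\beta^2c^2=O(\kappa)$, and let $\lambda=\beta\sqrt{2/n}$.
\begin{enumerate}
\item[(i)] If $\lambda\ge1+\epsilon$, the leading unit eigenvector $\bm e$ of $\mH$ has $\ip{\bm e}{\vu}^2=1-\lambda^{-2}+o(1)$.
\item[(ii)] If $\lambda\le1-\epsilon$, then $\|\mH\|\to2$. The empirical spectral law of $\mH$ tends to $\varrho$, and its spectral measure at $\vu$ tends to $D^{-1}d\varrho$.
\item[(iii)] If $\lambda\le1-\epsilon$, then $\vv=D(\mH)^{-1}\vb$ satisfies
\[
\|\vv\|^2=\frac{(1+o(1))n}{2(1-\lambda^2)},\qquad \frac{\ip{\vv}{\vu}}{\|\vv\|}=\tau_1+o(\tau_0),\qquad\text{where }\ \tau_1^2=\frac{2\beta^2c^2}{n(1-\lambda^2)} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
The matrix $\mH$ is $\lambda s^2\vu\vu^\top$ plus a normalized GOE matrix. Part (i) and the norm in (ii) are therefore the known rank-one transition \cite{BN}, and the empirical law is unaffected by the spike. Let $g(\zeta)=\int(\zeta-t)^{-1}d\varrho(t)$. By rotation invariance and the Sherman--Morrison formula, $\vu^\top(\zeta-\mH)^{-1}\vu\to g/(1-\lambda g)$ for nonreal $\zeta$. This is the Stieltjes transform of $D^{-1}d\varrho$.

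For (iii), write $\vb=\beta cs\,\vu+\vg/\sqrt2$, where $\vg$ is standard Gaussian and independent of $\mH$. Then $\|\vv\|^2=\frac12\tr D(\mH)^{-2}+o(n)$ and $\ip{\vv}{\vu}=\beta cs\,\vu^\top D(\mH)^{-1}\vu+O_{\bP}(1)$. Now apply (ii).
\end{proof}

Finally, for any finite measure $\Lambda$ on $\bS$, unit vector $\vw$ and $\eta>0$,
\begin{equation}\label{cap}
\Lambda\{\ip{\vw}{\vu}\ge\eta\}^2\le2\eta^{-2}\,\Lambda^{\otimes2}\{\ip{\vu}{\vu'}\ge\eta^2/2\}.
\end{equation}
Indeed, the normalized restriction of $\Lambda$ to the cap has a mean of norm at least $\eta$. Two independent draws from it thus have expected inner product at least $\eta^2$, and their inner product is at least $\eta^2/2$ with probability at least $\eta^2/2$.

\section{Solving Generative Quadratic Systems via Spectral Search}\label{sec:up}
\subsection{Algorithm: Initialization and Refinement}
A projection finds a point correlated with $\vx$ once the query has correlation slightly above $\tau_0$. Algorithm \ref{alg1} obtains part of this correlation from the warm start, amplified by a resolvent. It obtains the rest from the best of $Q$ random directions near the top of the spectrum. Algorithm \ref{alg2} is the projected gradient descent of \cite{CNL} with unit step size, for the loss $f(\vz)=\frac1{4m}\sum_i(\vz^\top\mA_i\vz-y_i)^2$.

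\begin{algorithm}[h]
\caption{Spectral Search}\label{alg1}
\begin{algorithmic}[1]
\Statex \textbf{Input:} $(\mA_i,y_i)_{i\le m}$, $\vw_0$, $c$, $Q$, $\epsilon$.
\State Form $\mY=\|\vy\|^{-1}\sum_iy_i\widetilde\mA_i$ and the corresponding $\mH$ and $\vb$.
\State If $\lambda>1$, let $\mathcal W=\{\pm\bm e\}$, where $\bm e$ is the leading eigenvector of $\mH$.
\State If $\lambda<1$, let $\vv=D(\mH)^{-1}\vb$, and let $\mP$ be the spectral projector of $\mH$ for $[2-\epsilon^3/10,\infty)$. Draw standard Gaussian vectors $\vg_1,\dots,\vg_Q\in\vw_0^\perp$, and let $\mathcal W$ consist of
\[
\vw_j=\sqrt{\Phi_1}\,\frac{\vv}{\|\vv\|}+\sqrt{\Phi_2}\,\frac{\mP\vg_j}{\sqrt{\tr\mP}},\qquad j\le Q .
\]
\Statex \textbf{Output:} the list $\{\vw_0\}\cup\{\PG(\vw):\vw\in\mathcal W\}$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[h]
\caption{Refinement and Selection}\label{alg2}
\begin{algorithmic}[1]
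\State From each point in the list of Algorithm \ref{alg1}, iterate $\vz\leftarrow\PG(\vz-\nabla f(\vz))$ for $\lceil\log(20/\delta)\rceil$ steps.
\Statex \textbf{Output:} the final iterate $\hat\vx$ with the smallest value of $f$.
\end{algorithmic}
\end{algorithm}

\subsection{Theory: Recovery Guarantee}
We assume that
\begin{equation}\label{good}
\text{either}\quad\lambda\le1-\epsilon\ \text{ and }\ \Phi\ge(1+\epsilon)\kappa,\qquad\text{or}\quad\lambda\ge1+\epsilon\ \text{ and }\ Q=1 .
\end{equation}
We may also assume $Q\le e^{2\kappa}$, since lowering $Q$ to $\lfloor e^{2\kappa}\rfloor$ preserves \eqref{good}.

\begin{lemma}[Initialization]\label{init}
If $\ip{\vw_0}{\vx}=O(\sqrt{\kappa/m})$, then w.h.p.\ the list of Algorithm \ref{alg1} contains a point $\vz$ with $\ip{\vz}{\vx}\ge\epsilon/6$.
\end{lemma}
\begin{proof}
Write $\vx=c'\vw_0+s\vu$ with $\vu\in\bS$ and $c\le c'=o(1)$. The variable $\|\vy\|-\sqrt m$ is tight and has a uniformly bounded density, so its law is contiguous to $\mathcal N(0,1)$. By \eqref{rotate}, we may therefore assume $\mY=\sqrt m\,\vx\vx^\top+\mW$.

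\step{A good query} Let $\vw$ be the member of $\mathcal W$ with the largest inner product with $\vu$, normalized to unit length, and put $t=\ip{\vw}{\vu}$. We claim that $t\ge(1+\epsilon/4)\tau_0$ w.h.p. If $\lambda\ge1+\epsilon$, this follows from Lemma \ref{spike}(i).

Otherwise $\Phi\asymp\kappa$. Lemma \ref{spike}(ii) gives $\tr\mP\asymp n$ and
\[
\frac{\|\mP\vu\|^2}{\tr\mP}\ge\frac{1-o(1)}{n\,((1-\lambda)^2+\epsilon^3/10)}.
\]
Also $\max_j\ip{\mP\vg_j}{\vu}\ge(\sqrt{2\log Q}-O_{\bP}(1))\|\mP\vu\|$. Together with Lemma \ref{spike}(iii), this yields
\[
\max_j\ip{\vw_j}{\vu}\ge\sqrt{2/n}\,\big(\Phi_1+(1-\epsilon/20)\Phi_2-o(\kappa)\big).
\]
Since $\log Q=o(n)$, Gaussian concentration gives $\|\vw_j\|^2=(1+o(1))\Phi$ for all $j$ simultaneously. Thus $t\ge(1-\epsilon/20-o(1))\sqrt{2\Phi/n}$, which proves the claim.

\step{One projection} The law of $\vw$ is invariant under orthogonal maps fixing $\vw_0$ and $\vu$. Hence $\vw=t\vu+\sqrt{1-t^2}\,\bm\theta$, with $\bm\theta$ uniform on the unit sphere of $\{\vw_0,\vu\}^\perp$.

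The set $K$ has a $(1/\log n)$-net of size $e^{(1+o(1))\kappa}$ and a $(1/n)$-net of size $e^{O(\kappa)}$. Apply the tail bound $\bP\{\ip{\bm\theta}{\vz}\ge\eta\|\vz\|\}\le e^{-(n-2)\eta^2/2}$ to the points of the first net, and to the differences of nearby points of the two nets. This gives $\sup_{\vz\in K}\ip{\bm\theta}{\vz}\le(1+o(1))\tau_0$ w.h.p.

The point $\vz=\PG(\vw)$ maximizes $\ip{\vw}{\cdot}$ on $K$. So $t\ip{\vu}{\vz}+(1+o(1))\tau_0\ge\ip{\vw}{\vx}=ts$. It follows that $\ip{\vx}{\vz}\ge\epsilon/(4+\epsilon)-o(1)\ge\epsilon/6$.
\end{proof}

\begin{lemma}[Refinement]\label{refine}
There is a constant $C$ such that w.h.p.\ the following holds. If the list contains a point $\vz$ with $\ip{\vz}{\vx}\ge C\sqrt{\kappa/m}$, then Algorithm \ref{alg2} has error at most $\delta$.
\end{lemma}
The proof is in Appendix \ref{app:refine}. Either $\vw_0$ itself meets the hypothesis of Lemma \ref{refine}, or Lemma \ref{init} applies and supplies a point that does. This proves our first main result.

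\begin{theorem}[Achievability]\label{upper}
Assume \eqref{regime} and \eqref{good}. For every $G$, $\vx\in K$ and $\vw_0$ with $\ip{\vw_0}{\vx}\ge c$, Algorithm \ref{alg2} satisfies $\min_\pm\|\hat\vx\pm\vx\|\le\delta$ w.h.p. It uses $O(Q\log(1/\delta))$ projections and $Q\cdot\mathrm{poly}(n,\log(1/\delta))$ other operations.
\end{theorem}

\section{A Matching Lower Bound for All Algorithms}\label{sec:low}
\begin{theorem}[Converse]\label{lower}
Assume \eqref{regime}, $\lambda\le1-\epsilon$ and $\Phi\le(1-\epsilon)\kappa$. There is a random $L$-Lipschitz model $G$ and a random $\vx\in K$ with $\ip{\vw_0}{\vx}=c$, for which the following holds. Every randomized algorithm that makes at most $Q$ calls satisfies w.h.p.
\[
|\ip{\hat\vx}{\vx}|\le c+\tau_0=o(1).
\]
\end{theorem}
We deduce this from a statement in which no generative model appears.

\begin{theorem}[Spread of the posterior]\label{posterior}
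Let $\kappa$ be any sequence with $\log n\ll\kappa\ll m\le n$, and assume $\lambda\le1-\epsilon$ and $\Phi\le(1-\epsilon)\kappa$. Let $\vu\sim\pi$ and $\vx=c\vw_0+s\vu$, where $s=\sqrt{1-c^2}$. If $\vw_1,\dots,\vw_{3Q}\in\bS$ are measurable functions of $(\mA_i,y_i)_{i\le m}$ and of independent randomness, then w.h.p.
\[
\max_j\ip{\vw_j}{\vu}\le\tau:=\sqrt{1-\epsilon/8}\;\tau_0 .
\]
\end{theorem}

\begin{remark}[Proof strategy]
Typical overlaps are of order $n^{-1/2}$, so a second moment argument through \eqref{cap} sees only caps of height $\gg n^{-1/4}$. Our caps may be much lower. We therefore condition on the spiked matrix and take a moment of order about $n\log n/\kappa$ over the remaining equations. This is high enough for a union bound over all directions. The second moment is used only to discard tuples of points that are nearly linearly dependent.
\end{remark}

\subsection{The Noiseless Posterior (Theorem \ref{posterior})}
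\subsubsection{A more informative experiment}
Condition on $\vy$, which is independent of $\vu$. We may assume $\|\vy\|^2=(1+o(1))m$. Fix a constant $a\in(0,1)$ and put $\beta=\|\vy\|/a$. Suppose that we observe
\[
\mY=\beta\vx\vx^\top+\mW,\qquad \mF_i=t_i\vx\vx^\top+\mW_i^\perp\quad(i\le m),
\]
where $t_1=-a(\vx^\top\mY\vx-\beta)/\sqrt{1-a^2}$ and $t_i=0$ for $i\ge2$. Then $a\mY+\sqrt{1-a^2}\,\mF_1,\mF_2,\dots,\mF_m$ have the law \eqref{rotate}. The antisymmetric parts of the $\mA_i$ are independent noise, so the original data can be simulated. It suffices to prove the theorem for the new observations.

For the rest of this subsection, let $\lambda=\beta\sqrt{2/n}$ and let $\tau_1$ be as in Lemma \ref{spike}. If $a$ is close enough to $1$, the hypotheses give
\begin{equation}\label{hyp}
m\le\beta^2,\qquad\lambda\le1-\epsilon/2,\qquad\tau_1^2+\frac{2\log Q}{n(1-\lambda)^2}\le(1-\epsilon/2)\tau_0^2 .
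\end{equation}
In particular $\beta^2c^2\le\kappa$ and $\log Q\le\kappa$.

To obtain densities, we add $\sigma\xi_i\vx\vx^\top$ to $\mF_i$, with i.i.d.\ $\xi_i\sim\mathcal N(0,1)$, and prove the bound uniformly in $0<\sigma\le n^{-1/2}$. This suffices for the following reason. Fix $n$ and the independent randomness. By the theorems of Lusin and Tietze, the $\vw_j$ agree with continuous maps into the unit ball outside a set of arbitrarily small probability. For continuous maps, the event $\{\max_j\ip{\vw_j}{\vu}>\tau\}$ is open, so its probability at $\sigma=0$ is at most the lower limit as $\sigma\downarrow0$.

Let $\bQ$ be the law under which $\mY,\mF_1,\dots,\mF_m$ are independent standard Gaussian matrices. Let $\phi_\sigma$ be the $\mathcal N(0,\sigma^2)$ density. Regarding $\vx$ and $t_1$ as functions of $(\vu,\mY)$, define
\begin{gather*}
Z=\int e^{\beta\vx^\top\mY\vx-\beta^2/2}\,\pi(d\vu),\qquad \nu(d\vu)=Z^{-1}e^{\beta\vx^\top\mY\vx-\beta^2/2}\,\pi(d\vu),\\
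\ell_{\vu}=\mathbf 1\{t_1^2\le\log n\}\prod_{i=1}^m\frac{\phi_\sigma(\vx^\top\mF_i\vx-t_i)}{\phi_1(\vx^\top\mF_i\vx)},\qquad\Lambda(d\vu)=\ell_{\vu}\,\nu(d\vu).
\end{gather*}
Thus $\nu$ is the posterior given $\mY$ alone. Under the true law $\bP$, the indicator vanishes with probability $o(1)$. Hence, for any set $\cC\subset\bS$ determined by the observations,
\begin{equation}\label{change}
\bP\{\vu\in\cC\}\le\bE_{\bQ}[Z\Lambda(\cC)]+o(1).
\end{equation}

Given $\vu_1,\dots,\vu_M$, let $\vx_j=c\vw_0+s\vu_j$ and $\Gamma_{jl}=\ip{\vx_j}{\vx_l}^2$. We claim that
\begin{equation}\label{moment}
\bE_{\bQ}\Big[\prod_{j=1}^M\ell_{\vu_j}\,\Big|\,\mY\Big]\le(2n)^M(\det\bm\Gamma)^{-m/2}.
\end{equation}
Indeed, $(\vx_j^\top\mF_i\vx_j)_{j\le M}\sim\mathcal N(0,\bm\Gamma)$ has density at most $(2\pi)^{-M/2}(\det\bm\Gamma)^{-1/2}$. Moreover,
\[
\int\frac{\phi_\sigma(g-t)}{\phi_1(g)}\,dg=\sqrt{\frac{2\pi}{1-\sigma^2}}\;e^{t^2/(2(1-\sigma^2))}.
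\]
Multiplying over $i$ and $j$, and using $m\sigma^2\le1$ and $t_1^2\le\log n$, gives \eqref{moment}.

\subsubsection{The posterior given the spiked matrix}
The next lemma, proved in Appendix \ref{app:gauss}, is a version of the Gaussian description of the spherical spin glass at high temperature \cite{KTJ}.

\begin{lemma}[Gaussian surrogate]\label{gauss}
W.h.p.\ there is a law $\mathcal N(\vmu,\mS)$ on $\vw_0^\perp$, determined by $\mY$, such that
\[
\|\vmu\|=\tau_1+o(\tau_0),\qquad\|\mS\|\le\frac{1+o(1)}{n(1-\lambda)^2},
\]
and the following holds. For $\vze\sim\mathcal N(\vmu,\mS)$, every $1$-Lipschitz function $\varphi$ and every $t\ge0$,
\begin{equation}\label{tail}
\nu\{\varphi(\vu)\ge\bE\varphi(\vze)+t+n^{-2}\}\le2n^2\exp\big(-t^2/(2\|\mS\|)\big).
\end{equation}
\end{lemma}
We fix deterministic rates for the error terms, and call $\mY$ \emph{regular} if the conclusion holds. Let $\hat\vmu=\vmu/\|\vmu\|$, or any point of $\bS$ if $\vmu=0$. Let $\mathcal N_{\mY}$ be a $(1/n)$-net of $\bS\cap\hat\vmu^\perp$, of size at most $(3n)^n$. Put
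\[
\tau_2^2=(1-\epsilon/4)\tau_0^2-\tau_1^2,\qquad\cC_{\vw}=\{\vu\in\bS:\ip{\vw}{\vu}>\tau_2\},\qquad\gamma=\epsilon^3/100 .
\]
By \eqref{hyp}, $\frac n2(1-\lambda)^2\tau_2^2\ge\log Q+\epsilon^3\kappa/16$. Since $\log n=o(\kappa)$, inequality \eqref{tail} gives, for regular $\mY$,
\begin{equation}\label{nucap}
\nu(\cC_{\vw})\le Q^{-1}e^{-5\gamma\kappa}\qquad\text{for all }\vw\in\mathcal N_{\mY}.
\end{equation}
We will transfer this bound from $\nu$ to $\Lambda$. Set $M=\lceil3n\log n/(\gamma\kappa)\rceil$, and note that $M=o(n)$.

\subsubsection{The effect of the exact equations}
\begin{lemma}[Two replicas]\label{two}
(i) An event in the observations with $\bQ$-probability $e^{-\Omega(n)}$ has $\bP$-probability $o(1)$.

(ii) For each fixed $\eta>0$, w.h.p.\ every subspace $U\subset\mathbb{R}^n$ of dimension at most $M$ satisfies $\Lambda\{\|\mP_U\vx\|>\eta\}\le e^{-\Omega(n)}$.
\end{lemma}
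\begin{proof}
Put $q=\ip{\vu}{\vu'}$ and $\bar q=\ip{\vx}{\vx'}=c^2+s^2q$. Then $1-\bar q^2\ge s^4(1-q^2)$. The inequality $t\le\frac12\log\frac{1+t}{1-t}$ on $[0,1)$ and $m\le\beta^2$ give
\[
e^{\beta^2\bar q^2}(1-\bar q^4)^{-m/2}\le(1-\bar q^2)^{-\beta^2}\le e^{O(\kappa)}(1-q^2)^{-\beta^2}.
\]
Under $\pi^{\otimes2}$, the density of $q$ is at most $\sqrt n(1-q^2)^{(n-4)/2}$. Also $\beta^2\le(1-\epsilon/2)n/2$. So \eqref{moment} with two points gives, for every $t\ge0$,
\begin{equation}\label{second}
\bE_{\bQ}\big[Z^2\Lambda^{\otimes2}\{|q|\ge t\}\big]\le\exp\big(O(\kappa)-\epsilon t^2n/5\big).
\end{equation}
Part (i) follows from the case $t=0$, \eqref{change} and Cauchy--Schwarz, since $\kappa=o(n)$.

For (ii), note that $\bP\{Z\le1/n\}\le1/n$. Markov's inequality in \eqref{second} and part (i) then show that $\Lambda^{\otimes2}\{q\ge\eta^2/32\}\le e^{-\Omega(n)}$ w.h.p. By \eqref{cap}, every cap of height $\eta/4$ has $\Lambda$-mass $e^{-\Omega(n)}$. If $\|\mP_U\vx\|>\eta$, then $\|\mP_U\vu\|>\eta/2$, because $c\to0$. In that case $\vu$ lies in such a cap around a point of a $(1/2)$-net of the unit sphere of $U$. This net has at most $5^M=e^{o(n)}$ points.
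\end{proof}

Call $(\vu_1,\dots,\vu_M)$ \emph{spread} if $\|\mP_{U_j}\vx_j\|\le\eta$ for all $j$, where $U_j=\mathrm{span}(\vx_1,\dots,\vx_{j-1})$. Let $\mathcal S_{\vw}$ be the set of spread tuples in $\cC_{\vw}^M$.

\begin{lemma}[Many replicas]\label{many}
If the constant $\eta$ is small enough, then for regular $\mY$ and $\vw\in\mathcal N_{\mY}$,
\[
\bE_{\bQ}\big[\Lambda^{\otimes M}(\mathcal S_{\vw})\,\big|\,\mY\big]\le\big(Q^{-1}e^{-3\gamma\kappa}\big)^M .
\]
\end{lemma}
\begin{proof}
Let $\psi_j(\vx)$ be the Frobenius norm of the projection of $\vx\vx^\top$ onto $\mathcal L_j=\mathrm{span}\{\vx_l\vx_l^\top:l<j\}$. Gram--Schmidt gives $\det\bm\Gamma=\prod_j(1-\psi_j(\vx_j)^2)$. The matrices in $\mathcal L_j$ are supported on $U_j$, so $\psi_j(\vx)=\psi_j(\mP_{U_j}\vx)\le\|\mP_{U_j}\vx\|^2$. On spread tuples we therefore have
\[
(\det\bm\Gamma)^{-m/2}\le\prod_je^{m\psi_j(\vx_j)^2}.
\]
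Fix $\vu_1,\dots,\vu_{j-1}$ and drop the index $j$. We claim that, uniformly in these points,
\begin{equation}\label{expm}
\int\mathbf 1\{\|\mP_U\vx\|\le\eta\}\,e^{(2/\gamma)m\psi(\vx)^2}\,\nu(d\vu)\le e^{o(\kappa)}.
\end{equation}
Given the claim, H\"older's inequality and \eqref{nucap} give
\[
\int_{\cC_{\vw}}\mathbf 1\{\|\mP_U\vx\|\le\eta\}\,e^{m\psi(\vx)^2}\,\nu(d\vu)\le\nu(\cC_{\vw})^{1-\gamma/2}e^{o(\kappa)}\le Q^{-1}e^{-4\gamma\kappa+o(\kappa)}.
\]
The lemma then follows from \eqref{moment} by integrating out $\vu_M,\dots,\vu_1$ in turn.

To prove \eqref{expm}, let $\Pi$ be the nearest-point map onto the ball of radius $\eta$ in $U$, and put $\varphi(\vu)=\psi(\Pi(c\vw_0+s\vu))$. This function is $2\eta$-Lipschitz on $\vw_0^\perp$. It is at most $\psi(c\vw_0+s\vu)$, with equality on the domain of integration.

\step{Bounding the mean} Write $c\vw_0+s\vze=\bar\vx+\vze'$, where $\bar\vx=c\vw_0+s\vmu$ and $\vze'\sim\mathcal N(0,\mS')$. Then $\|\bar\vx\|^2=O(\kappa/m)$ and $\|\mS'\|=O(1/n)$. Let $(\bm E_l)$ be an orthonormal basis of $\mathcal L$, so that $\psi(\vx)^2=\sum_l(\vx^\top\bm E_l\vx)^2$. We have $\psi(\bar\vx)^2\le\|\bar\vx\|^4$ and $\sum_l\bE(\bar\vx^\top\bm E_l\vze')^2\le M\|\mS'\|\|\bar\vx\|^2$. Moreover,
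\[
\sum_l\bE(\vze'^\top\bm E_l\vze')^2\le\|\mP_U\mS'\mP_U\|_F^2+2M\|\mS'\|^2\le3M\|\mS'\|^2 .
\]
Hence $m(\bE\varphi(\vze))^2=O(\kappa^2/m+M\kappa/n+M/n)=o(\kappa)$.

\step{Bounding the fluctuation} Put $\Delta=(\varphi(\vu)-\bE\varphi(\vze)-2\eta n^{-2})_+$. Then $m\varphi^2\le o(\kappa)+2m\Delta^2$, and \eqref{tail} gives $\nu\{\Delta>t\}\le2n^2\exp(-t^2/(8\eta^2\|\mS\|))$. Since $m\|\mS\|=O(1)$, we can choose $\eta$ so small that $4m/\gamma\le1/(16\eta^2\|\mS\|)$. Then $\int e^{4m\Delta^2/\gamma}d\nu\le1+2n^2$, which proves \eqref{expm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{posterior}]
By Lemma \ref{many} and Markov's inequality, the event that $\mY$ is regular and
\[
\Lambda^{\otimes M}(\mathcal S_{\vw})>\big(Q^{-1}e^{-2\gamma\kappa}\big)^M\quad\text{for some }\vw\in\mathcal N_{\mY}
\]
has $\bQ$-probability at most $(3n)^ne^{-\gamma\kappa M}\le e^{-n}$. By Lemma \ref{two}(i), its $\bP$-probability is $o(1)$. On the other hand, choosing the points of a spread tuple one at a time and using Lemma \ref{two}(ii) gives
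\[
\Lambda^{\otimes M}(\mathcal S_{\vw})\ge\big(\Lambda(\cC_{\vw})-e^{-\Omega(n)}\big)_+^M .
\]
So w.h.p.\ $\Lambda(\cC_{\vw})\le Q^{-1}e^{-\gamma\kappa}$ for all $\vw\in\mathcal N_{\mY}$. Apply \eqref{change} on this event and use $\bE_{\bQ}Z=1$. It follows that any $3Q$ of the caps $\cC_{\vw}$, chosen from the observations, contain $\vu$ with probability $o(1)$.

Finally, \eqref{tail} gives $|\ip{\hat\vmu}{\vu}|\le\tau_1+o(\tau_0)$ w.h.p. Write $\vw_j=\cos\vartheta_j\,\hat\vmu+\sin\vartheta_j\,\vw_j'$, with $\vw_j'\in\bS\cap\hat\vmu^\perp$ and $\sin\vartheta_j\ge0$. If $\ip{\vw_j}{\vu}>\tau$, then Cauchy--Schwarz gives
\[
\ip{\vw_j'}{\vu}>\sqrt{\tau^2-\tau_1^2-o(\tau_0^2)}>\tau_2+1/n .
\]
Then $\vu$ lies in the cap of the net point closest to $\vw_j'$. This happens for some $j$ with probability $o(1)$.
\end{proof}

\subsection{The Hard Generative Model (Theorem \ref{lower})}
As in \cite{LS,KKP}, we store a large finite set of signals in the latent ball. Choose centers $\vp_1,\dots,\vp_N\in\mathbb{B}^k(r)$ at mutual distance at least $4/L$, with $N\ge(Lr/4)^k=e^{(1-o(1))\kappa}$. Call the open ball of radius $2/L$ around $\vp_j$ \emph{cell} $j$. Given $\vu_1,\dots,\vu_N\in\bS$, define in cell $j$
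\begin{equation}\label{star}
G(\vp)=\cos\vartheta\,\vw_0+\sin\vartheta\,\vu_j,\qquad\vartheta=(\arccos c-L\|\vp-\vp_j\|)_+ ,
\end{equation}
and set $G=\vw_0$ outside the cells. This map is $L$-Lipschitz, and its range is a union of $N$ arcs starting at $\vw_0$. To project $\vw$, the oracle selects an index maximizing $\ip{\vw}{\vu_j}$, with ties broken by a fixed rule, and then the best point on that arc.

Let the $\vu_j$ be i.i.d.\ with law $\pi$. Let $J$ be an independent uniform index, and let $\vx=G(\vp_J)$. The signal is thus a sample from the model with a uniformly random latent center.

\begin{proof}[Proof of Theorem \ref{lower}]
Put $\vu=\vu_J$. Let $G'$ be the model in which $\vu_J$ is replaced by a fresh draw from $\pi$, and denote its directions by $\vu_j'$. Then $G'$, $J$ and $\vu$ are independent. Run the algorithm on the measurements of $\vx$, but answer its calls using $G'$. The following three events hold w.h.p.

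\step{Every direction is covered} A cap of height $\tau+1/n$ has $\pi$-measure $e^{-(1-\epsilon/8+o(1))\kappa}$. So it contains at least $e^{\epsilon\kappa/10}\gg n\log n$ of the $\vu_j'$ in expectation. By Chernoff's bound and a $(1/n)$-net, every $\vw\in\bS$ has $\ip{\vw}{\vu_j'}>\tau$ for at least $R=e^{\epsilon\kappa/11}$ indices $j$.

\step{The index $J$ is missed} The simulated run is independent of $J$. The probability that it evaluates in cell $J$, or that a projection selects $J$, is at most $Q/N=o(1)$.

\step{No query is correlated with $\vu$} Project the projection queries and $\pm\hat\vx$ onto $\vw_0^\perp$, and normalize the nonzero results. This gives at most $3Q$ functions of the data and of independent randomness. By Theorem \ref{posterior}, all have inner product at most $\tau$ with $\vu$.

\smallskip
On these events, $G$ gives the same answer as $G'$ to every call. The real run therefore coincides with the simulated one, and $|\ip{\hat\vx}{\vx}|\le c+\tau$.
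\end{proof}

\begin{corollary}[Sharp threshold]\label{threshold}
Let $c\to0$, $\log n=O(\log(Lr))$ and $\log n\ll\kappa\ll n$. If $m\ge(1+\epsilon)m^\star$, then $O(\log(1/\delta))$ projections suffice for accuracy $\delta$. If $m\le(1-\epsilon)m^\star$, then $e^{\gamma'\kappa}$ calls do not suffice for any fixed positive correlation, where $\gamma'=\gamma'(\epsilon)>0$.
\end{corollary}
\begin{proof}
We have $\kappa\ll m^\star\le n/2$ and $\Phi_1/\kappa-1=(m/m^\star-1)/(1-\lambda^2)$. Since measurements can be discarded, assume $m=(1\pm\epsilon)m^\star$ up to rounding. The second claim now follows from Theorem \ref{lower}.

For the first claim, if $\lambda^2\ge1+\epsilon/2$, apply Theorem \ref{upper} directly. Otherwise keep a fraction $(1-\epsilon/4)/(1+\epsilon/2)$ of the measurements. Then $\lambda^2\le1-\epsilon/4$, while $m/m^\star$ still exceeds a constant greater than $1$. So Theorem \ref{upper} applies with $Q=1$ and a smaller $\epsilon$.
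\end{proof}

\section{Stronger Oracles and Phase Retrieval}\label{sec:ext}
In this section, an algorithm \emph{fails} if $|\ip{\hat\vx}{\vx}|=o(1)$ w.h.p., and $\gamma'>0$ is a sufficiently small constant.

\subsection{Denoisers, Small Models and Public Descriptions}
\begin{theorem}\label{robust}
\begin{enumerate}
\item[(a)] The lower bound of Corollary \ref{threshold} still holds if calls may also go to the Bayes denoiser for the law of $\vx$ given $G$. The noise level is chosen by the algorithm, and each answer carries an independent $\mathcal N(0,e^{-2\gamma'\kappa}\bm I)$ error.
\item[(b)] Let $c=0$, $Lr\ge n^2$, $\log n\ll k\ll n/\log n$ and $m\le(1/2-\epsilon)n$. There is a random pair $(G,\vx)$ on which every algorithm with $e^{\gamma'k}$ calls fails, although $G$ and $\PG$ are computable in $\mathrm{poly}(n)$ operations from $O(n)$ stored numbers.
\item[(c)] In the setting of (b), let $k=n^{\Omega(1)}$ and fix $b>0$. Suppose that the data and the oracle answers are given to $n^b$ bits, and that one-way permutations secure against polynomial-size circuits exist. Then there is a random pair $(G,\vx)$ on which every polynomial-time algorithm with a projection oracle fails, even when given a description from which $G$ can be evaluated in polynomial time.
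\end{enumerate}
\end{theorem}
\begin{proof}
(a) At input $\vw$ and noise variance $t$, the denoiser averages the points $G(\vp_j)$ with weights proportional to $\exp(\ip{\vw}{G(\vp_j)}/t)$. Consider the simulated run above. Under $G'$, the weight of $J$ has expectation $1/N$. Under $G$, on the first and third events, it is at most $1/(R-1)$. The two denoisers differ by at most twice the sum of these two weights. Their noisy answers can therefore be coupled to agree throughout the run, except with probability $o(1)+O(Qe^{\gamma'\kappa}/R)=o(1)$.

(b) Take as centers a cubic grid of spacing $4/L$ with $N=(4n)^k$ points, which fits in $\mathbb{B}^k(r)$. Fix a basis of $\vw_0^\perp$, and call a vector a \emph{decoy} if for some $j\le k$ it has exactly $j$ nonzero coordinates, each equal to $\pm j^{-1/2}$. There are at most $(2n)^k$ decoys. Assign all of them to centers by letting each grid coordinate name a signed basis vector or none, ignoring repetitions and using a fixed decoy when none is named. This defines $G'$ through \eqref{star}. Obtain $G$ by replacing the direction at a uniform index $J$ with $\vu\sim\pi$, and let $\vx=\vu$. Projection requires only sorting and one comparison with $\vu$.

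Suppose that $\vw\in\bS$ has inner product at most $t$ with every decoy. Its $j$th largest coordinate in magnitude is then at most $t/\sqrt j$ for $j\le k$. Hence $1\le t^2(1+\log k+n/k)$, which forces $t^2\ge k/(2n)$. Now repeat the proof of Theorem \ref{lower}, using Theorem \ref{posterior} with $m=\lfloor(1/2-\epsilon)n\rfloor$ and with $k/4$ in place of $\kappa$.

(c) A one-way permutation yields a pseudorandom generator $\omega\mapsto(F_1(\omega),F_2(\omega))$, where $F_1$ permutes $\{0,1\}^k$ and $F_2$ has any prescribed polynomial length \cite{Gol}. Let a uniform string $e$ encode a point $\vu(e)\in\bS$ that can be coupled w.h.p.\ to within $2^{-n^{b+1}}$ of a draw from $\pi$. Take $\vx=\vu(e)$, and publish $(e_1,e_2)=(F_1(\omega^*),F_2(\omega^*)\oplus e)$ for a uniform $\omega^*$. Index $2^k$ redundant cells of the grid in (b) by $\omega$. Cell $\omega$ carries $\vu(e_2\oplus F_2(\omega))$ if $F_1(\omega)=e_1$, and a fixed decoy otherwise. The range then consists of the decoy arcs and the arc to $\vx$.

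A distinguisher that knows $e$ can generate the measurements and answer projections using the decoys alone. It then tests whether a normalized query or $\pm\hat\vx$ has inner product with $\vx$ exceeding a fixed level midway between $\tau$ and $\sqrt{k/(2n)}$. If $(e_1,e_2)$ is replaced by an independent uniform string, the test fires with probability $o(1)$. This follows from Theorem \ref{posterior}, since the rounded measurements agree w.h.p.\ with those of the coupled point. By pseudorandomness, the same holds for the real pair. When the test does not fire, the simulated run is the real run, and the algorithm fails.
\end{proof}

\subsection{The Rank-One Model}
\begin{theorem}[Phase retrieval]\label{phase}
Let $y_i=|\ip{\bm a_i}{\vx}|$ with i.i.d.\ standard Gaussian vectors $\bm a_i$. Let $c=0$, $Lr\to\infty$ and $\log n\ll\kappa\ll n$. On the random model \eqref{star}, every algorithm with $Q$ calls fails in each of the following cases:
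\begin{enumerate}
\item[(a)] $m\le\gamma'n/\log^2n$ and $\log Q\le\gamma'\kappa/\log n$;
\item[(b)] $m\le(1/2-\epsilon)n$, $\kappa\gg\sqrt{n\log n}$ and $\log Q\le\gamma'\kappa^2/n$.
\end{enumerate}
\end{theorem}
\begin{proof}
The proof of Theorem \ref{lower} uses the measurements only through Theorem \ref{posterior}. It thus suffices to prove the conclusion of that theorem for $\vx=\vu$, at height $\tau=\sqrt{\kappa/n}$. Let $\mA$ have as rows the $\bm a_i$ restricted to $\vw_0^\perp$.

(a) Put $\bm\xi=\mA\vu$ and write $\vu=\mA^+\bm\xi+\vu_\perp$. Given $(\mA,\bm\xi)$, the vector $\vu_\perp$ is uniform on a sphere of radius at most $1$ in $\ker\mA$. So $\ip{\vw_j}{\vu_\perp}>\tau/2$ with probability $e^{-\Omega(\kappa)}$.

Given $\mA$, the density of $\bm\xi$ is at most a constant times that of $\mathcal N(0,\mA\mA^\top/(n-1))$ \cite{DF}. We may therefore use this Gaussian law to bound $\ip{\vw_j}{\mA^+\bm\xi}$. Given $(\mA,\vy)$, the sign vector $\bm\varsigma$ of $\bm\xi$ then has law proportional to $\exp(\bm\varsigma^\top\bm J\bm\varsigma/2)$, where
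\[
\bm J=\mathrm{diag}(\vy)\big(\bm I-(n-1)(\mA\mA^\top)^{-1}\big)\mathrm{diag}(\vy).
\]
W.h.p.\ $\max_iy_i^2\le4\log n$ and $\|\bm I-(n-1)(\mA\mA^\top)^{-1}\|=O(\sqrt{m/n})$, so $\|\bm J\|\le1/4$.

By the Poincar\'e inequality of \cite{EKZ}, an Ising model with interaction $0\preceq\bm J'\prec\bm I$ and any external field has covariance at most $(1-\|\bm J'\|)^{-1}\bm I$. Take $\bm J'=\bm J+\bm I/4$, which defines the same law. Since $\bE\bm\varsigma=0$, we obtain $\log\bE e^{\ip{\bm t}{\bm\varsigma}}\le\|\bm t\|^2$ for all $\bm t$. Now $\ip{\vw_j}{\mA^+\bm\xi}=\ip{\bm t}{\bm\varsigma}$ for a vector $\bm t$ determined by $(\mA,\vy)$, with $\|\bm t\|^2=O(\log n/n)$. This exceeds $\tau/2$ with probability $e^{-\Omega(\kappa/\log n)}$. A union bound over $j$ finishes the case.

(b) Smooth the data to $y_i=|\sqrt{1-\sigma^2}\ip{\bm a_i}{\vu}+\sigma\xi_i|$, as in Section \ref{sec:low}. Let $\ell_{\vu}$ be the likelihood ratio against the law $\bQ$ under which $\mA$ and $\vy$ are independent. Mehler's formula gives $\bE_{\bQ}\ell_{\vu}\ell_{\vu'}\le(1-q^2)^{-m}$, where $q=\ip{\vu}{\vu'}$. Apply \eqref{cap} to the measure $\ell_{\vu}\pi(d\vu)$ and use Cauchy--Schwarz:
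\[
\bP\{\ip{\vw_j}{\vu}\ge\tau\}^2\le\frac{2\sqrt n}{\tau^2}\int_{\tau^2/2}^1(1-q^2)^{(n-4)/2-m}\,dq\le n^2e^{-\epsilon\kappa^2/(5n)} .
\]
A union bound over $j$ completes the proof.
\end{proof}

\section{Conclusion}\label{sec:end}
We determined, with sharp constants, how measurements, initial correlation and calls to the model substitute for one another in Gaussian quadratic systems. With exact projections but no warm start, a general generative prior lowers the number of measurements only to $n/2$. Any better guarantee must use more about the model than its latent dimension, Lipschitz constant and projection, as \cite{HLV} does.

Our lower bounds concern the worst case over models, and do not say that a particular trained network is hard. They also do not address the sparse $k^2$ barrier. The critical window around $m=n/2$ remains open, as does the exact tradeoff for phase retrieval. There we lose a factor $\log^2n$ when $\kappa$ is small.

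\appendices
\section{Proof of Lemma \ref{refine}}\label{app:refine}
Put $\delta'=\delta/10$. For $\vz\in K\cup\{\vw_0\}$ and $\vz'\in K$, let $\mX=\vx\vx^\top-\vz\vz^\top$. Let $\mX'$ be either $\mX$ or the symmetric part of $(\vz'-\vx)\vz^\top$. We claim that w.h.p., for all such choices,
\begin{equation}\label{rip}
\Big|\frac1m\sum_i\ip{\mA_i}{\mX}\ip{\mA_i}{\mX'}-\ip{\mX}{\mX'}\Big|\le\omega(\|\mX\|_F+\delta')(\|\mX'\|_F+\delta'),
\end{equation}
where $\omega=C_1\sqrt{\kappa/m}=o(1)$. Take a $(\delta^2/n^4)$-net of $K\cup\{\vw_0\}$, of size $e^{O(\kappa)}$. On pairs of net points, Bernstein's inequality bounds the left side by $\omega\|\mX\|_F\|\mX'\|_F$. W.h.p.\ $\max_i\|\mA_i\|_F\le2n$, and then the left side is $O(n^2)$-Lipschitz in $(\vz,\vz')$. This proves \eqref{rip}.

Let $a=\ip{\vz}{\vx}\ge100\omega$. Since $\mX\vz=a\vx-\vz$, we have
\[
\vz-\nabla f(\vz)=a\vx+\bm\Delta,\qquad\bm\Delta=\frac1m\sum_i\ip{\mA_i}{\mX}\widetilde\mA_i\vz-\mX\vz .
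\]
The next iterate $\vz'$ satisfies $\ip{\vz'-\vx}{a\vx+\bm\Delta}\ge0$. Put $d=\|\vz-\vx\|$ and $d'=\|\vz'-\vx\|$. Then \eqref{rip} gives
\[
ad'^2/2\le\ip{\vz'-\vx}{\bm\Delta}\le\omega(\sqrt2\,d+\delta')(d'+\delta').
\]
Hence $d'\le\max\{\delta',(d+\delta')/16\}$. In particular $\ip{\vz'}{\vx}\ge0.9$, so the argument repeats, and the last iterate is within $\delta'$ of $\vx$.

By \eqref{rip} with $\mX'=\mX$, that iterate has $4f\le3\delta'^2$. By \eqref{rip} again, the selected point has $\|\vx\vx^\top-\hat\vx\hat\vx^\top\|_F\le2\delta'$. This norm bounds $\min_\pm\|\hat\vx\pm\vx\|$ from above. \hfill$\square$

\section{Proof of Lemma \ref{gauss}}\label{app:gauss}
The density of $\nu$ with respect to $\pi$ is proportional to $\exp(\ip{\bm h}{\vu}+\frac n2\lambda s^2\vu^\top\mH\vu)$, where $\bm h=2\beta cs\,\vb$. For $\theta$ near $1+\lambda^2$, put
\[
\mS=n^{-1}(\theta\bm I-\lambda s^2\mH)^{-1},\qquad\vmu=\mS\bm h .
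\]
By Lemma \ref{spike}(ii), w.h.p.\ all eigenvalues of $\mS$ are of order $1/n$. For each such $\theta$, the measure $\nu$ is the law of $\vze\sim\mathcal N(\vmu,\mS)$ conditioned on $\|\vze\|=1$.

\step{Choosing $\theta$} We have $\|\vmu\|^2=O(\kappa/n)$, so $\bE\|\vze\|^2=\int(\theta-\lambda t)^{-1}d\varrho(t)+o(1)$. The integral is strictly decreasing in $\theta$ and equals $1$ at $1+\lambda^2$. So some $\theta=1+\lambda^2+o(1)$ gives $\bE\|\vze\|^2=1$ exactly. For this choice, $\|n\mS-D(\mH)^{-1}\|=o(1)$. The stated bounds on $\mS$ and $\vmu$ follow from Lemma \ref{spike}(ii) and (iii).

\step{Removing the conditioning} Put $T=\sqrt n(\|\vze\|^2-1)$. The part of $T$ that is linear in $\vze-\vmu$ has variance $O(\|\vmu\|^2)=o(1)$. The rest is a sum of $n-1$ independent centered chi-square variables with weights of order $n^{-1/2}$. So $T$ is asymptotically normal, with variance of order one. Its characteristic function is bounded in modulus by $(1+\gamma_1t^2/n)^{-(n-1)/4}\le(1+\gamma_1t^2/8)^{-1}$ for a constant $\gamma_1>0$. By Fourier inversion and dominated convergence, the density of $T$ at $0$ is bounded below. Hence the density of $\|\vze\|$ at $1$ is at least $1$ for large $n$.

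In polar coordinates, the density of $\vze$ changes by a factor $1+O(1/n)$ along each ray within the shell $1\le\|\vze\|\le1+n^{-2}$. Therefore, for every measurable $E\subset\bS$,
\[
\bP\big\{1\le\|\vze\|\le1+n^{-2},\ \vze/\|\vze\|\in E\big\}\ge\nu(E)/(2n^2).
\]
Let $E$ be the set in \eqref{tail}. The event on the left then implies $\varphi(\vze)\ge\bE\varphi(\vze)+t$, and Gaussian concentration proves \eqref{tail}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{CNL} J. Chen, M. K. Ng, and Z. Liu, ``Solving quadratic systems with full-rank matrices using sparse or generative priors,'' arXiv:2309.09032.
\bibitem{SH} V. Shah and C. Hegde, ``Solving linear inverse problems using GAN priors: An algorithm with provable guarantees,'' \emph{ICASSP}, 2018.
\bibitem{Bora} A. Bora, A. Jalal, E. Price, and A. G. Dimakis, ``Compressed sensing using generative models,'' \emph{ICML}, 2017.
\bibitem{HLV} P. Hand, O. Leong, and V. Voroninski, ``Compressive phase retrieval: Optimal sample complexity with deep generative priors,'' arXiv:2008.10579.
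\bibitem{Aubin} B. Aubin, B. Loureiro, A. Baker, F. Krzakala, and L. Zdeborov\'a, ``Exact asymptotics for phase retrieval and compressed sensing with random generative priors,'' arXiv:1912.02008.
\bibitem{Hyder} R. Hyder, V. Shah, C. Hegde, and M. S. Asif, ``Alternating phase projected gradient descent with generative priors for solving compressive phase retrieval,'' \emph{ICASSP}, 2019.
\bibitem{GPCA} Z. Liu, J. Liu, S. Ghosh, J. Han, and J. Scarlett, ``Generative principal component analysis,'' arXiv:2203.09693.
\bibitem{MPR} Z. Liu, X. Wang, and J. Liu, ``Misspecified phase retrieval with generative priors,'' arXiv:2210.05571.
\bibitem{LGS} Z. Liu, S. Ghosh, and J. Scarlett, ``Towards sample-optimal compressive phase retrieval with sparse and generative priors,'' \emph{NeurIPS}, 2021.
\bibitem{LS} Z. Liu and J. Scarlett, ``Information-theoretic lower bounds for compressive sensing with generative models,'' \emph{IEEE J. Sel. Areas Inf. Theory}, 2020.
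\bibitem{KKP} A. Kamath, S. Karmalkar, and E. Price, ``On the power of compressed sensing with generative models,'' \emph{ICML}, 2020.
\bibitem{MM} M. Mondelli and A. Montanari, ``Fundamental limits of weak recovery with applications to phase retrieval,'' \emph{Found. Comput. Math.}, 2019.
\bibitem{BB} M. Brennan and G. Bresler, ``Reducibility and statistical-computational gaps from secret leakage,'' arXiv:2005.08099.
\bibitem{LBP} M. Lou, G. Bresler, and A. Pananjady, ``Efficient reductions from a Gaussian source with applications to statistical-computational tradeoffs,'' arXiv:2510.07250.
\bibitem{SER} M. Simchowitz, A. El Alaoui, and B. Recht, ``Tight query complexity lower bounds for PCA via finite sample deformed Wigner law,'' \emph{STOC}, 2018.
\bibitem{Gupta} S. Gupta, A. Jalal, A. Parulekar, E. Price, and Z. Xun, ``Diffusion posterior sampling is computationally intractable,'' \emph{ICML}, 2024.
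\bibitem{Ver} R. Vershynin, \emph{High-Dimensional Probability}. Cambridge Univ. Press, 2018.
\bibitem{BN} F. Benaych-Georges and R. R. Nadakuditi, ``The eigenvalues and eigenvectors of finite, low rank perturbations of large random matrices,'' \emph{Adv. Math.}, 2011.
\bibitem{KTJ} J. M. Kosterlitz, D. J. Thouless, and R. C. Jones, ``Spherical model of a spin-glass,'' \emph{Phys. Rev. Lett.}, 1976.
\bibitem{Gol} O. Goldreich, \emph{Foundations of Cryptography, Volume I}. Cambridge Univ. Press, 2001.
\bibitem{DF} P. Diaconis and D. Freedman, ``A dozen de Finetti-style results in search of a theory,'' \emph{Ann. Inst. H. Poincar\'e Probab. Statist.}, 1987.
\bibitem{EKZ} R. Eldan, F. Koehler, and O. Zeitouni, ``A spectral condition for spectral gap: Fast mixing in high-temperature Ising models,'' \emph{Probab. Theory Related Fields}, 2022.
\end{thebibliography}
\end{document}
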